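\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\cD}{\mathcal D}

\title{Dynamical Analysis of EIP-1559 with a Transaction Pool:\\ Sharp Thresholds and a Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ethereum prices each of its resources with a base fee that reacts to the load of the previous block. Existing stability results for this mechanism assume that a transaction disappears when it is priced out. In reality it waits in the transaction pool and executes when the fee drops. We determine when the fee market self-stabilizes in the presence of the pool.

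Let $d$ be the step-size, $\rho$ the fraction of waiting transactions that survive a block, and $K=1/(1-\rho)$ their mean lifetime. With one resource and demand elasticity $\kappa^*$ at equilibrium, the stability threshold is exactly $d\kappa^*=2/(1+\rho)$, and convergence is global under the corresponding bound on the largest elasticity. Thus the pool costs at most a factor of two. With several resources there is a dichotomy. Unless the market splits into independent one-resource markets, the critical step-size is $\Theta(1/\sqrt K)$. Below this order, fees and block loads converge from every initial state and under every eviction policy. Above it, at all sufficiently small step-sizes, an arbitrarily small perturbation of the equilibrium can grow into a full block. A market with gas and blobs falls in this second case.
\end{abstract}

\section{Introduction}\label{sec:intro}

Block space is scarce, and blockchains ration it with fees. Under EIP-1559 \cite{eip1559,Rou20}, the protocol posts a \emph{base fee}, raises it after a block above the target load and lowers it after a block below the target. Ethereum now runs two such controllers, for gas and for blobs \cite{eip4844}, and proposals with more resources are under study \cite{DECA23,WSLV26}. The design is meant to settle, under steady demand, at the prices that clear the market.

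Leonardos, Monnot, Reijsbergen, Skoulakis and Piliouras \cite{LMRSP21} initiated the study of whether it does. They proved convergence for small step-sizes and Li-Yorke chaos for suitably concentrated valuations. Their theorems assume that a transaction which misses a block leaves the system, so that the state is a single number. Their simulations, however, show that a pool which keeps priced-out transactions produces many more oscillations, and they attribute this to stored transactions becoming valid at the same moment. With a pool, the state includes a measure that records the history of the fee. The dynamics are not differentiable at equilibrium, since a falling fee releases stored demand and a rising fee does not.

Later work treats stability and waiting separately. Oscillations were observed on-chain in \cite{Rei21}, and time-average block sizes were bounded in \cite{LRMP23}. Zhou et al.\ \cite{Zho26} state the local condition $d\kappa^*<2$ and extend it to chains coupled by delays, leaving the pool out of their stability analysis. Multidimensional fees were derived as a dual gradient method in \cite{DECA23}, with regret bounds in \cite{ADM24}. For users who wait, Babaioff and Nisan \cite{BN25} and Ben Eliezer and Nisan \cite{BEN26} prove welfare guarantees, which do not address convergence. Nisan \cite{Nis23} and Penna and Schneider \cite{PS24} study price fluctuations with waiting users when each miner sets a monopoly price. To our knowledge, the following question has been open even for one resource: \textit{which step-sizes make the base fee self-stabilize when unserved transactions wait in the pool?}

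\medskip
{\bf Our results.}
We answer this question in the non-atomic model of \cite{LMRSP21}, extended by a pool and by any number of resources. We keep the block limits, and we allow arbitrary eviction on top of a survival rate $\rho=1-1/K$.

For one resource, the equilibrium is stable if $d\kappa^*(1+\rho)<2$. If the inequality is reversed, it is unstable and the fee can oscillate forever (Theorem~\ref{thm:one}). Convergence is global when the same condition holds for the largest elasticity of demand, exactly for the exponential update rule and up to a factor $1-d$ for the linear one. The linear rule converges for small $d$ even if transactions wait forever (Theorem~\ref{thm:patient}).

For several resources, we prove that every market self-stabilizes when $Kd^2$ is below a constant that depends only on the market (Theorem~\ref{thm:conv}). This order is tight as soon as two non-proportional transaction types share a resource (Theorem~\ref{thm:inst}). That lower bound uses eviction. In two-resource markets where transactions use either resource or both, it also holds with no eviction at all (Theorem~\ref{thm:natural}). Altogether, the critical step-size is $\Theta(1)$ if the market splits into one-resource markets and $\Theta(1/\sqrt K)$ otherwise (Corollary~\ref{cor:main}).

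The square root has a simple source. At distance $\Delta$ from equilibrium, a fee falls by about $d\Delta$ per block. If it crosses valuations that have been accumulating for $K$ blocks, it releases a load of about $Kd\Delta$ and jumps by $Kd^2\Delta$. With one resource and small $d$, a fee above the equilibrium never falls below it, which is where the old transactions sit. With several resources, a jump in one fee drives another fee into its old transactions, and the jumps feed each other. The harder direction is that nothing worse can happen. Treating the pool as a $K$-fold increase in elasticity would suggest $d=O(1/K)$.

Some ingredients come from earlier work. Geometric decay of pending demand is the model of \cite{PS24}. Comparing the logarithm of the fee with cumulative load is used in \cite{LRMP23}, and \cite{BN25} does so for transactions above a value threshold. Relative entropy is the standard potential for multiplicative price updates \cite{CCD13}, and potentials that combine prices with stocks appear in \cite{CFR10}.

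\section{Model}\label{sec:model}

We describe the mechanism (Section~\ref{sub:eip}), the agents (Section~\ref{sub:users}) and the resulting dynamical system (Section~\ref{sub:fluid}).

\subsection{Transaction Fee Market and EIP-1559}\label{sub:eip}
There are $m\ge1$ resources. Each has target load $1$ and limit $c>1$ per block. Block $t\ge0$ has base fees $b_t\in(0,\infty)^m$ and loads $g_t\in[0,c]^m$. For a step-size $d\in(0,1)$, the fees are updated by
\begin{equation}\label{eq:update}
\ln b_{t+1,j}=\ln b_{t,j}+\varphi(g_{t,j}-1),\qquad j=1,\dots,m.
\end{equation}
The \emph{linear rule} $\varphi(u)=\ln(1+du)$ is that of EIP-1559, where $c=2$ and $d=1/8$. The \emph{exponential rule} $\varphi(u)=du$ is used for blobs. Our results apply to both rules unless stated otherwise.

\subsection{Behavioral Model: Miners, Users and the Pool}\label{sub:users}
A transaction has a \emph{type} $w\in W$, which lists the resources it consumes, and a valuation $v\ge0$, net of the miner's marginal cost. Here $W\subset\R^m_{\ge0}\setminus\{0\}$ is finite and spans $\R^m$. Users are non-strategic, so a transaction is \emph{valid} in block $t$ if $v\ge w\cdot b_t$. The miner includes all valid transactions if they fit. Otherwise the block is \emph{congested}, and the miner maximizes the total surplus $v-w\cdot b_t$ subject to the limits, as in \cite{DECA23,ADM24}. A block is \emph{full} if some load equals $c$.

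Transactions that are not included go to the pool. A fraction $\rho\in[0,1]$ of them survives each block, and $K=1/(1-\rho)\in[1,\infty]$. Any further transactions may be removed, by nodes or by their senders. We call this \emph{eviction}.

\subsection{Non-Atomic Model}\label{sub:fluid}
The arrivals before each block form a measure $\mu$ on pairs $(w,v)$. For each type $w$, it has a bounded density $f_w$ supported in $[0,\bar v]$. The demand of the new arrivals at fees $b$ is
\[D(b)=\sum_{w\in W}w\int_{w\cdot b}^\infty f_w(v)\,dv.\]
We assume that $D(b^*)=\one$ for some $b^*\in(0,\infty)^m$, where $\one=(1,\dots,1)$, and that each $f_w$ is continuous and positive at $w\cdot b^*$. Then $(D(b)-\one)\cdot(b-b^*)<0$ for $b\ne b^*$, so $b^*$ is unique. We call $(W,\mu,c)$ the \emph{market}, and $\sigma=v-w\cdot b^*$ the \emph{equilibrium surplus} of a transaction.

Let the measure $M_t$ be the pool before block $t$. Let $p_t$ minimize the convex, continuously differentiable function
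\[p\mapsto c\,\one\cdot p+\int\big(v-w\cdot(b_t+p)\big)_+\,d(M_t+\mu)\]
over $p\in\R^m_{\ge0}$, with $p_t=0$ if the block is not congested. One may think of $p_t$ as the competitive tips. By duality, the block consists of the transactions of $M_t+\mu$ with $v\ge w\cdot\pi_t$, where $\pi_t=b_t+p_t$, and
\begin{equation}\label{eq:slack}
p_{t,j}>0\ \Longrightarrow\ g_{t,j}=c.
\end{equation}
Writing $\widehat M_t$ for the rest of $M_t+\mu$, the pool evolves by
\begin{equation}\label{eq:pool}
M_{t+1}\le\rho\,\widehat M_t,
\end{equation}
with equality if there is no eviction. A \emph{trajectory} is any sequence $(b_t,M_t)$ that satisfies these rules and has $M_0\le N\mu$ for some finite $N\le K-1$. Then $M_t\le(K-1)\mu$ for all $t$. For $K<\infty$, the \emph{equilibrium pool} $M^*$ is the restriction of $(K-1)\mu$ to $\{\sigma<0\}$, and $(b^*,M^*)$ is stationary. The non-atomic model of \cite{LMRSP21} corresponds to $m=1$, $c=2$ and $\rho=0$.

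\section{Analysis}\label{sec:analysis}

\subsection{Preliminaries}\label{sub:prelim}

\begin{definition}[Self-Stabilization]
Let $K<\infty$. The equilibrium is \emph{stable} if, for every $\varepsilon>0$, all trajectories with $M_0\le M^*$ and $b_0$ close enough to $b^*$ satisfy $|b_t-b^*|+|g_t-\one|<\varepsilon$ for all $t$. The market \emph{self-stabilizes} if, in addition, $b_t\to b^*$ and $g_t\to\one$ on every trajectory.
\end{definition}

\begin{definition}[Coupled Market]
The market is \emph{coupled} if there are non-proportional types $w,w'$ with $w\cdot w'>0$.
\end{definition}

If the market is not coupled, non-proportional types have disjoint supports. As $W$ spans $\R^m$, every type then uses a single resource, and the dynamics split into $m$ one-resource markets. A market with gas-only transactions and blob transactions is coupled, since the latter also use gas.

Throughout, $|\cdot|$ is the Euclidean norm. The letters $C$ and $\alpha$ denote large and small positive constants. They may change from line to line and depend only on the market, never on $d$, $K$ or the trajectory. We write
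\[x_t=b_t-b^*,\qquad z_t=\pi_t-b^*,\qquad u_t=g_t-\one=e_t+h_t,\]
where $e_t=D(\pi_t)-\one$ is the excess demand of the new arrivals and $h_t\ge0$ is the load that comes from the pool. Note that $|e_t|\le C|z_t|$ and $|h_t|\le C$.

\begin{lemma}\label{lem:basic}
There is a constant $\bar b\ge2\max_jb^*_j$ such that every trajectory enters the set $(0,\bar b]^m$ and never leaves it. If $b_t$ is in this set, then so is $\pi_t$. If moreover block $t$ is not congested, then
\begin{equation}\label{eq:drop}
b_{t,j}-b_{t+1,j}\le Cd|x_t|\ \text{ for all }j,\qquad |h_{t+1}|\le CKd|x_t|.
\end{equation}
\end{lemma}
\begin{proof}
Let $\beta$ be $\bar v$ divided by the smallest positive entry of a type. At a price above $\beta$ a resource is not used, so its fee falls by a factor of at least $e^{d}$. One block multiplies a fee by at most $e^c$. Hence $\bar b=e^c\beta$ works, and \eqref{eq:slack} gives the claim about $\pi_t$. The first bound in \eqref{eq:drop} follows from $u_t\ge e_t$. For the second, a transaction of $M_{t+1}$ that enters block $t+1$ has $w\cdot b_{t+1}\le v<w\cdot b_t$, and $M_{t+1}$ has density at most $CK$.
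\end{proof}

\subsection{One Resource: The Exact Threshold}\label{sub:one}

Let $m=1$. We weigh transactions by their size and rank them by their unit valuation $v/w$. Put
\[y_t=\ln(b_t/b^*),\qquad \tilde D(y)=D(b^*e^y).\]
Let $\kappa$ be the Lipschitz constant of $\tilde D$, and let $\kappa^*=-\tilde D'(0)$. Since the target is $1$, the number $\kappa^*$ is the elasticity of demand at equilibrium, and we refer to $\kappa$ as the largest elasticity. Set $\theta=1$ for the exponential rule and $\theta=1-d$ for the linear rule, so that
\begin{equation}\label{eq:phi}
\varphi(u)\le du\ \text{ for all }u,\qquad \varphi(u)\ge du/\theta\ \text{ for }u\in[-1,0].
\end{equation}

\begin{theorem}\label{thm:one}
Let $m=1$ and $\rho<1$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $d\kappa(1+\rho)<2\theta$, then the market self-stabilizes.
\item If $d\kappa^*(1+\rho)<2$, then the equilibrium is stable, and trajectories with $M_0\le M^*$ and $b_0$ near $b^*$ converge to it.
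\item If $d\kappa^*(1+\rho)>2$, then the equilibrium is not stable, and there is a trajectory on which the fee alternates between two distinct values. Neither claim needs eviction.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A=d\kappa/\theta<2/(1+\rho)$ and $q(y)=d(1-\tilde D(y))/\theta$. The function $q$ is nondecreasing and $A$-Lipschitz, and $q(y)$ has the sign of $y$. Since $g_t\ge\min\{c,\tilde D(y_t)\}$,
\begin{equation}\label{eq:G}
y_{t+1}\ge G(y_t),\qquad G(y):=y+\varphi\big(\min\{c,\tilde D(y)\}-1\big).
\end{equation}
The function $G$ is continuous, with $G(y)>y$ for $y<0$ and $G(y)\ge y-q(y)$ for $y\ge0$.

Consider all trajectories with $y_0$ in a given compact interval. They are uniformly bounded, by \eqref{eq:G} and the proof of Lemma~\ref{lem:basic}. For a quantity $a_t$, let $\Lim a$ be the $\limsup$ as $t\to\infty$ of the supremum of $a_t$ over these trajectories. Let $U=\max\{0,\Lim y\}$ and $L=\max\{0,\Lim(-y)\}$. We show that $U=L=0$. Below, limits are taken along sequences of trajectories and of times $t\to\infty$.

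\emph{Step 1: two inequalities.} Fix $l>L$, so that $y_t>-l$ for all large $t$, and let $\eta=-\theta q(-l)$. Let $N_t$ be $d$ times the mass of $\widehat M_t$ with unit valuation at least $b^*e^{-l}$. All included transactions lie above this level, and all invalid new arrivals are left over. Hence
\[dg_t+N_t\le\rho N_{t-1}+d+\eta,\qquad N_t\ge\eta+\theta q(y_t).\]
Define the bounded quantity $S_t=y_{t+1}+N_t-\eta$. By \eqref{eq:phi}, $S_t\le y_t+\rho N_{t-1}$. Therefore
\begin{equation}\label{eq:two}
S_t\le\rho S_{t-1}+(1-\rho)y_t+\rho\eta,\qquad y_{t+1}\le S_t-\theta q(y_t).
\end{equation}

\emph{Step 2: limits.} Combining these gives $S_{t+1}\le S_t-(1-\rho)\theta q(y_t)+\rho\eta$. Take a sequence along which $S_{t+1}\to\Lim S$ and $y_t\to\xi$. Bounding $S_t$ by $\Lim S$ gives the first inequality in \eqref{eq:xi} below. Bounding $S_t$ by \eqref{eq:two} instead gives $\Lim S\le S$, where
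\begin{equation}\label{eq:xi}
\theta q(\xi)\le\rho K\eta,\qquad S:=\xi-\theta q(\xi)+2\rho K\eta.
\end{equation}
Next, take a sequence along which $y_{t+1}\to\Lim y$ and $y_t\to\zeta$. By \eqref{eq:two},
\begin{equation}\label{eq:zeta}
\Lim y\le\min\{S,\ \rho S+(1-\rho)\zeta+\rho\eta\}-\theta q(\zeta).
\end{equation}
Let $l\downarrow L$. By compactness, \eqref{eq:xi} and \eqref{eq:zeta} hold for some $\xi,\zeta\in[-L,U]$ with $\eta=-\theta q(-L)\le\theta AL$. If $L=0$, then $\eta=0$, $\xi=0$ and $S=0$, so $U=0$. It remains to exclude $L>0$.

\emph{Step 3: no undershoot.} Suppose that $L>0$. Take a sequence along which $y_{t+1}\to-L$ and $y_t\to y^\circ\in[-L,U]$. By \eqref{eq:G}, $G(y^\circ)\le-L$, which forces $y^\circ>0$ and
\[q(y^\circ)\ge y^\circ+L.\]
Thus $A>1$, $L\le(A-1)y^\circ$ and $U=\Lim y\ge y^\circ$. Since $\rho K(A-1)<1$, we have
\[q(y^\circ)\ge\frac{AL}{A-1}>\rho KAL\ge q(\xi),\]
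so $\xi<y^\circ$. For $y\in[-L,y^\circ]$, the Lipschitz bound $q(y)\ge q(y^\circ)-A(y^\circ-y)$ yields
\[y-q(y)\le F:=(A-1)(y^\circ+L)-L.\]
Set $Z=F+2\rho KAL$ and $Z'=\rho Z+\rho AL+F+\rho L$. Then $S\le(1-\theta)y^\circ+\theta Z$ by \eqref{eq:xi}. If $\zeta\ge y^\circ$, then \eqref{eq:zeta} gives $U\le S$. If $\zeta<y^\circ$, then
\[(1-\rho)\zeta-\theta q(\zeta)\le(1-\theta)(1-\rho)y^\circ+\theta(F+\rho L),\]
and \eqref{eq:zeta} gives $U\le(1-\theta)y^\circ+\theta Z'$. Both $Z$ and $Z'$ are affine functions of $L\in[0,(A-1)y^\circ]$. At $L=0$ they are at most $(1+\rho)(A-1)y^\circ<y^\circ$. At $L=(A-1)y^\circ$,
\[Z=Z'=(A-1)(A-1+2\rho KA)\,y^\circ=\big[1+AK\big(A(1+\rho)-2\big)\big]y^\circ<y^\circ.\]
Hence $U<y^\circ$, a contradiction.

We have shown that $y_t\to0$ uniformly, and so $g_t\to1$ uniformly by \eqref{eq:update}. If $M_0\le M^*$, then $|h_0|\le CK|x_0|$. By \eqref{eq:drop} and induction, $x_t$ and $u_t$ tend to $0$ with $x_0$ over any fixed number of blocks. Together with uniform convergence, this gives stability.

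(ii) The proof of (i) uses only \eqref{eq:phi} and the fact that $\varphi$ is continuous and increasing with $\varphi(0)=0$. For a small $\varepsilon>0$, replace $\varphi$ on $[-1,-\varepsilon]$ by its continuation with slope $d$. Then \eqref{eq:phi} holds with $\theta=1-\varepsilon$. Change $\tilde D$ outside a small neighborhood of $0$ so that it is $(\kappa^*+\varepsilon)$-Lipschitz. By (i), the modified market self-stabilizes. Its trajectories that start near equilibrium therefore stay in the region where the two systems have the same fees and loads.

(iii) Let $a=d\kappa^*$. For $y>0$, put $y'=y+\varphi(\tilde D(y)-1)<y$ and
\[\mathcal T(y)=y'+\varphi\Big(\min\big\{c,\ \tilde D(y')+\rho\big(\tilde D(y')-\tilde D(y)\big)\big\}-1\Big).\]
As $y\downarrow0$, we have $\mathcal T(y)/y\to(1-a)^2+\rho a^2$, which exceeds $1$ because $a(1+\rho)>2$. Start from $M^*$ and a small $y_0>0$, with no eviction. As long as the fees stay near $b^*$ and no block is congested, induction shows that even blocks take nothing from the pool and that $y_{2n+2}\ge\mathcal T(y_{2n})$. So $y_{2n}$ grows geometrically, and the equilibrium is not stable.

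For large $y$ we have $\mathcal T(y)<y$, so $\mathcal T(y)=y$ for some $y>0$. Start from this $y$ with an empty pool. Then $y_1=y'$ and $y_2=y$. The transactions valid at $y$ have mass less than $1$ and have priority, so they never enter the pool, and every even block has load $\tilde D(y)$. If block $1$ is not congested, every odd block faces the same valid transactions as block $1$. If it is congested, so is every odd block. In both cases the fee alternates between $y$ and $y'$.
\end{proof}

The alternating trajectory in (iii) also exists for $\rho=1$ when $d\kappa^*>1$, by the same proof. For the linear rule, there is a corresponding convergence result without any decay of the pool.

\begin{theorem}\label{thm:patient}
Let $m=1$ and $\rho=1$. Under the linear rule, if $d\kappa\le1-d$, then $b_t\to b^*$ and $g_t\to1$ on every trajectory.
\end{theorem}
\begin{proof}
Now $A\le1$, so $G(y)\ge0$ for $y\ge0$. If $y_t<0$ for all $t$, then \eqref{eq:G} shows that $y_t$ increases to $0$, and we are done. Otherwise $y_t\ge0$ for all large $t$. Define $N_t$ as above with $l=0$. Then
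\[y_{t+1}+N_t\le y_t+N_{t-1}-\big(du_t-\ln(1+du_t)\big).\]
The left side is nonnegative, so $u_t\to0$, and late blocks are not congested. Suppose that $y_t\ge\varepsilon>0$ infinitely often. At a late such time, $y_{t-1}\le y_t$ would give $g_t=\tilde D(y_t)\le\tilde D(\varepsilon)<1$, which is impossible. So $y_{t-1}>y_t$. Going backwards, $y_t\ge\varepsilon$ for all large $t$. But then the long-run average load is at most $\tilde D(\varepsilon)<1$, a contradiction.
\end{proof}

\begin{example}
Suppose that the logarithm of the valuation is uniformly distributed. Then $\kappa=\kappa^*$, and the exponential rule self-stabilizes for $d<2/(\kappa(1+\rho))$ and fails to do so above this value. For Ethereum's $d=1/8$, the critical elasticity $\kappa^*$ is $16/(1+\rho)$. It falls from $16$ to $8$ as users become patient. Empirical estimates of the elasticity vary widely \cite{WSLV26,Zho26}, but the preferred estimate quoted in \cite{Zho26}, namely $12.45$, lies between these two values.
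\end{example}

\subsection{Several Resources: Convergence to Equilibrium}\label{sub:conv}

We return to general $m$. Our potential adds the equilibrium surplus stored in the pool to a relative entropy:
\[E_t=\frac{B(b_t)}{d}+P_t,\qquad B(b)=\sum_j\Big(b_j-b_j^*-b_j^*\ln\frac{b_j}{b^*_j}\Big),\qquad P_t=\int\sigma_+\,dM_t.\]
The point of the next lemma is that, to first order in $d$, releasing the pool never increases $E_t$.

\begin{lemma}\label{lem:energy}
If $d\le1/2$ and $b_t\in(0,\bar b]^m$, then
\[E_{t+1}-E_t\le-\alpha\big(|x_t|^2+|z_t|^2+|p_t|\big)-P_{t+1}/K+Cd|u_t|^2.\]
\end{lemma}
\begin{proof}
Both $\varphi(u)$ and $e^{\varphi(u)}-1$ equal $du+O(d^2u^2)$. Hence
\[B(b_{t+1})-B(b_t)\le d\,u_t\cdot x_t+Cd^2|u_t|^2.\]
By \eqref{eq:slack}, $u_t\cdot x_t=e_t\cdot z_t+h_t\cdot z_t-(c-1)\one\cdot p_t$. Every included transaction has $w\cdot z_t\le\sigma\le\sigma_+$. So $h_t\cdot z_t$ is at most the part of $P_t$ that enters the block. With $Q_t=\int\sigma_+\,d\widehat M_t$, this gives
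\[Q_t-P_t+h_t\cdot z_t+e_t\cdot z_t\le\int_{\sigma<w\cdot z_t}\sigma_+\,d\mu+e_t\cdot z_t.\]
Fix a type $w$ and let $s=w\cdot z_t$. Its contribution to the right side is
\[-\int_0^s(s-\sigma)f_w(w\cdot b^*+\sigma)\,d\sigma\ \text{ if }s\ge0,\qquad -|s|\int_s^0f_w(w\cdot b^*+\sigma)\,d\sigma\ \text{ if }s<0.\]
Both are at most $-\alpha s^2$, because $s$ is bounded and $f_w$ is bounded below near $w\cdot b^*$. As $W$ spans $\R^m$, the sum over types is at most $-\alpha|z_t|^2$. Finally, \eqref{eq:pool} gives $Q_t\ge(1+1/K)P_{t+1}$, and $|x_t|^2\le2|z_t|^2+C|p_t|$ since $p_t$ is bounded.
\end{proof}

The difficulty lies in the error term, since by \eqref{eq:drop} the load $h_t$ may be $Kd$ times larger than the preceding deviation of the fees.

\begin{theorem}\label{thm:conv}
For every market there is $\gamma_0>0$ such that the market self-stabilizes whenever $Kd^2\le\gamma_0$.
\end{theorem}

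\begin{proof}
Let $\gamma=Kd^2$, so that $d\le\sqrt\gamma$. Throughout, $\gamma$ is smaller than a suitable constant. Let $\Omega=\prod_j[b_j^*/2,2b_j^*]$.

\emph{Step 1: the fees eventually stay in $\Omega$.} By Lemmas~\ref{lem:basic} and \ref{lem:energy}, for all large $t$,
\[E_{t+1}-E_t\le-\alpha|x_t|^2-P_{t+1}/K+Cd.\]
So either $E_{t+1}\le E_t-d$, or $|x_t|^2+P_{t+1}/K\le Cd$. In the second case $|x_{t+1}|^2\le Cd$, whence $B(b_{t+1})\le Cd$ and $E_{t+1}\le C(1+Kd)$. As $E_t\ge0$, the bound $E_t\le C(1+Kd)$ holds for all large $t$. Then $B(b_t)\le C(d+\gamma)$, and so $b_t\in\Omega$.

In Steps 2--4, all blocks under consideration have fees in $\Omega$.

\emph{Step 2: a corrected potential.} The pool only pushes fees upwards. To exploit this, define
\[\Psi(x)=(\one\cdot x)|x|+\sqrt m\sum_jx_j|x_j|.\]
This function is homogeneous of degree two and has a Lipschitz gradient. For $x\ne0$,
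\[\partial_j\Psi(x)=|x|+\frac{(\one\cdot x)x_j}{|x|}+2\sqrt m\,|x_j|\ge|x|.\]
Since $x_{t+1,j}-x_{t,j}=db_{t,j}(h_{t,j}+e_{t,j})+O(d^2|u_t|^2)$ and $h_t\ge0$,
\[\Psi(x_{t+1})-\Psi(x_t)\ge\alpha d|x_t||h_t|-Cd|x_t||z_t|-Cd^2|u_t|^2.\]
Let $V_t=E_t-\varepsilon\Psi(x_t)/d$ for a small constant $\varepsilon>0$. Then $V_t\ge\alpha|x_t|^2/d$ whenever $b_t\in(0,\bar b]^m$. By Lemma~\ref{lem:energy} and $|u_t|^2\le C|z_t|^2+2|h_t|^2$,
\begin{equation}\label{eq:V}
V_{t+1}-V_t\le-\alpha\cD_t+Cd|h_t|^2,\qquad \cD_t:=|x_t|^2+|z_t|^2+|p_t|+|x_t||h_t|.
\end{equation}

\emph{Step 3: blocks that follow an uncongested block.} Suppose that block $t-1$ is not congested. Then $|x_{t-1}|\le|x_t|+Cd(|x_{t-1}|+|h_{t-1}|)$, so $|x_{t-1}|\le2|x_t|+Cd|h_{t-1}|$. By \eqref{eq:drop},
\begin{equation}\label{eq:trigger}
d|h_t|\le C\gamma\big(|x_t|+d|h_{t-1}|\big).
\end{equation}
Multiplying by $|h_t|$ and using $2|h_t||h_{t-1}|\le|h_t|^2+|h_{t-1}|^2$, we obtain
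\begin{equation}\label{eq:uncong}
d|h_t|^2\le C\gamma\big(\cD_t+d|h_{t-1}|^2\big).
\end{equation}

\emph{Step 4: runs of congested blocks.} A congested block has $u_{t,j}=c-1$ for some $j$, while $u_t\ge e_t$. Hence there is a constant $r>0$ such that every congested block with $|z_t|\le r$ satisfies
\begin{equation}\label{eq:quiet}
|h_t|\ge\alpha,\qquad \one\cdot(x_{t+1}-x_t)\ge\alpha d.
\end{equation}
Consider $n$ consecutive congested blocks, and let $S$ be the sum of $\cD_t$ over them. Split them into three classes.
\begin{itemize}[leftmargin=*]
\item Blocks with $|z_t|>r$. Their number is $n_1\le CS$.
\item Blocks with $|z_t|\le r$ and $|x_t|\ge\gamma^{-1/4}d$. Each has $\cD_t\ge\alpha\gamma^{-1/4}d$, so their number is $n_2\le C\gamma^{1/4}S/d$.
\item The remaining $n_3$ blocks. From the first of them to the last, $\one\cdot x_t$ changes by at most $C\gamma^{-1/4}d$. By \eqref{eq:quiet}, it increases by at least $\alpha d(n_3-1)-Cdn_1$. So $n_3\le C\gamma^{-1/4}+Cn_1$.
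\end{itemize}
Since $d\le\gamma^{1/4}$, it follows that
\begin{equation}\label{eq:run}
dn\le C\gamma^{1/4}S+C\gamma^{-1/4}d.
\end{equation}
If the block before the run is not congested, the last term can be dropped. Indeed, let $t$ be the first block of the run. If $|z_t|>r$, then $\cD_t\ge r^2$. Otherwise \eqref{eq:trigger} and \eqref{eq:quiet} give $|x_t|\ge\alpha d/\gamma$, and so $\cD_t\ge\alpha d/\gamma$. In both cases $S\ge\alpha d/\sqrt\gamma$, that is, $\gamma^{-1/4}d\le C\gamma^{1/4}S$.

\emph{Step 5: summation.} Suppose that $b_t\in\Omega$ for $T\le t\le T'$. Let $\chi=1$ if block $T$ is congested and $\chi=0$ otherwise. For $t>T$, bound $d|h_t|^2$ by \eqref{eq:uncong} if block $t-1$ is not congested, and by $Cd$ if it is. Counting the congested blocks with Step 4, we get
\[\sum_{t=T}^{T'}d|h_t|^2\le2d|h_T|^2+C\gamma^{1/4}\sum_{t=T}^{T'}\cD_t+C\gamma^{-1/4}d\chi.\]
For small $\gamma$, summing \eqref{eq:V} now yields
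\begin{equation}\label{eq:sum}
V_{T'+1}+\alpha\sum_{t=T}^{T'}\big(\cD_t+d|h_t|^2\big)\le V_T+Cd|h_T|^2+C\gamma^{-1/4}d\chi.
\end{equation}
Take $T$ from Step 1 and let $T'\to\infty$. Then $x_t$, $z_t$ and $h_t$ tend to $0$, so $b_t\to b^*$ and $g_t\to\one$.

For stability, take $T=0$, $M_0\le M^*$ and $x_0$ small. Then $P_0=0$, $|h_0|\le CK|x_0|$ and $\chi=0$. For fixed $d$ and $K$, the right side of \eqref{eq:sum} is $O(|x_0|^2)$. By induction on $T'$, the fees remain in $\Omega$, and $x_t$, $z_t$ and $h_t$ are $O(|x_0|)$ for all $t$.
\end{proof}

\subsection{Several Resources: Instability}\label{sub:inst}

Let $\Gamma=\operatorname{diag}(b^*)$ and $H=\sum_wf_w(w\cdot b^*)\,ww^\top$. If block $t$ takes nothing from the pool and $|x_t|\le Cd$, then
\begin{equation}\label{eq:euler}
x_{t+1}=x_t-d\,\Gamma Hx_t+o(1)\,d|x_t|\qquad\text{as }d\to0.
\end{equation}
A release of transactions of type $w$ moves the fees in the direction $\Gamma w$. Its effect on the price of type $w'$, about $s/d$ blocks later, is described by
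\[k_s(w,w')=w'\cdot e^{-s\Gamma H}\,\Gamma w.\]

\begin{lemma}\label{lem:kernel}
We have $k_s(w,w')=k_s(w',w)$. If the market is coupled, then $k_s(w,w')<0$ for some $w,w'\in W$ and $s>0$.
\end{lemma}
\begin{proof}
Let $a_w=f_w(w\cdot b^*)^{1/2}\,\Gamma^{1/2}w$ and $\Sigma=\sum_wa_wa_w^\top=\Gamma^{1/2}H\Gamma^{1/2}$, which is positive definite. Since $e^{-s\Gamma H}\Gamma=\Gamma^{1/2}e^{-s\Sigma}\Gamma^{1/2}$, the kernel is symmetric, and $k_s(w,w')$ has the sign of $a_w\cdot e^{-s\Sigma}a_{w'}$. Suppose that it is never negative. Then the matrix
\[\Pi(w,w')=a_w\cdot\Sigma^{-1}a_{w'}=\int_0^\infty a_w\cdot e^{-s\Sigma}a_{w'}\,ds\]
is nonnegative, and its entry is positive whenever $w\cdot w'>0$. It is symmetric and satisfies $\Pi^2=\Pi$. So each of its irreducible diagonal blocks is a projection, and has rank one by the Perron--Frobenius theorem. But $\Pi$ is the Gram matrix of the vectors $\Sigma^{-1/2}a_w$. Hence any two types with $w\cdot w'>0$ are proportional, and the market is not coupled.
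\end{proof}

\begin{theorem}\label{thm:inst}
For every coupled market there are $d_0,C_0>0$ with the following property. If $d\le d_0$ and $C_0\le Kd^2<\infty$, then there are trajectories with $M_0\le M^*$ and $b_0$ arbitrarily close to $b^*$ that contain a full block.
\end{theorem}

\begin{proof}
Fix $w,w'$ as in Lemma~\ref{lem:kernel}, and write $k(s)=k_s(w,w')$. This function is analytic, has $k(0)\ge0$ and takes a negative value. So there is $\beta>0$ such that $k'(s_1)<0$ at the first time $s_1$ with $k(s_1)=-\beta$. We choose, in this order, a small $\eta$, a large $R$, a small $d_0$ and a large $C_0$. The constants $C,\alpha$ do not depend on these choices.

The trajectory is built in stages. A stage of \emph{size} $J\le Cd$ starts at a time $T$ with
\[|x_T-J\Gamma w|\le\eta J,\]
or with the same condition for $w'$. By symmetry, we treat the first case. The first stage starts from $x_0=J\Gamma w$ with $J>0$ arbitrarily small.

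Let the blocks from $T$ on take nothing from the pool. By \eqref{eq:euler} and Gr\"onwall's inequality, for $d(t-T)\le s_1+1$,
\[\big|x_t-Je^{-d(t-T)\Gamma H}\Gamma w\big|\le C(\eta+o(1))J.\]
In particular, $|x_t|\le CJ$. Let $\tau-1$ be the first time in the stage with $w'\cdot x_t\le-\beta J$. For small $\eta$ and $d$, the number $d(\tau-T)$ is close to $s_1$, and \eqref{eq:euler} gives $w'\cdot x_\tau\le w'\cdot x_{\tau-1}-\alpha dJ$.

Consider the \emph{layer} of transactions of type $w'$ with $w'\cdot x_\tau\le\sigma<w'\cdot x_{\tau-1}$. They are valid in block $\tau$, and in no earlier block of this stage. Earlier stages have size at most $J/R$, and hence $|w'\cdot x_t|\le CJ/R<\beta J$, so the layer was not valid then either. The measure $M^*$ gives the layer mass at least $\alpha(K-1)dJ$. For large $C_0$, this exceeds $\omega:=RJ/d$. We let the pool hold a fixed fraction of $M^*$ on this layer, of mass $\omega$, from time $0$ until time $\tau$. This is consistent with \eqref{eq:pool}. The pool consists of these layers, one for each stage, and everything else is evicted.

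The valid transactions at time $\tau$ have load $D(b_\tau)+\omega w'$. If some coordinate of this vector is at least $c$, then block $\tau$ is full and we are done. Otherwise $\omega\le C$, so $J':=RJ\le Cd$, and \eqref{eq:update} gives
\[|x_{\tau+1}-J'\Gamma w'|\le CJ+CdJ'\le\eta J'.\]
Thus a stage of size $RJ$ starts at time $\tau+1$. The sizes grow geometrically and cannot exceed $Cd$, so the construction ends with a full block.
\end{proof}

\begin{corollary}[Square-Root Law]\label{cor:main}
Fix a market. For $K<\infty$, let $d^*(K)$ be the supremum of all $d<1$ such that the market self-stabilizes at every step-size up to $d$. Then $d^*(K)=\Theta(1/\sqrt K)$ if the market is coupled, and $d^*(K)=\Theta(1)$ if it is not.
\end{corollary}
\begin{proof}
In the coupled case, combine Theorems~\ref{thm:conv} and \ref{thm:inst}. Otherwise the market splits. By Theorem~\ref{thm:one}(i), each part self-stabilizes for all $d<1/(1+\kappa)$, whatever the value of $K$.
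\end{proof}

The proof of Theorem~\ref{thm:inst} chooses which transactions wait. We now show that, in a natural class of markets, the same instability arises when the pool is left alone. The statement includes $K=\infty$.

\begin{theorem}\label{thm:natural}
Let $m=2$, and suppose that some type uses only the first resource, some type uses only the second, and some type uses both. Then there are $d_0,C_0>0$ with the following property. Let $d\le d_0$, let $N$ be finite with $C_0/d^2\le N\le K-1$, and let $M_0$ be the restriction of $N\mu$ to $\{\sigma<0\}$. Then, with no eviction, there are initial fees arbitrarily close to $b^*$ whose trajectory contains a full block.
\end{theorem}

\begin{proof}
Suppose that no trajectory starting near $b^*$ contains a full block. Then none of these blocks is congested, and each $x_t$ depends continuously on $x_0$. We set $x_{-1}=0$, which is consistent with $M_0$. We choose, in this order, a constant $C_1$, then $\Lambda=2C_1^2$, a large $R$, a small $d_0$ and a large $C_0$. Again, $C$ and $\alpha$ do not depend on these choices.

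\emph{Stages.} A stage consists of a compact segment $I$ of initial fees, times $T'\le T$ and an ordering $(i,j)$ of the resources. For an initial fee in $I$, define the record lows $r_k=\min_{-1\le t\le T}x_{t,k}$ and the heights
\[y=x_{T+1,i}-r_i,\qquad Y=x_{T+1,j}-r_j.\]
We require the following on all of $I$:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $x_{T',i}=r_i$, $x_{T,j}=r_j$ and $T-T'\le2C_1/(dR)$;
\item $y>0$, $|r_i|\le y$, $|r_j|\le y$ and $\max_k|x_{T,k}|\le2y$;
\item the ratio $Y/y$ maps $I$ onto $[R,\Lambda R]$.
\end{enumerate}
The first stage has $T'=T=-1$ and $x_0=(y,Y)$, with $y$ fixed and very small and $Y\in[Ry,\Lambda Ry]$. In later stages, (a) shows that $Y$ is the change of a fee in one block. So $Y\le Cd$ in every stage. We show that each stage is followed by another one, with a smaller segment, on which $Y$ is at least twice as large. This is a contradiction.

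\emph{The descent.} Let $\tau>T$ be the first time with $x_{\tau,i}<r_i$. We claim that in every block $T<t<\tau$, both fees fall by an amount in $[dY/C_1,\,C_1dY]$. Assume this for the blocks between $T$ and $t$, where $T<t\le\tau$. Then
\begin{equation}\label{eq:flight}
t-T\le\frac{C_1y}{dY}+2\le\frac{2C_1}{dR},\qquad |x_{t,i}|\le2y,\qquad \frac Y2\le x_{t,j}-r_j\le Y.
\end{equation}
For the last bound, note that fee $j$ has lost at most $2C_1^2Y/R$. It follows that each type that uses resource $j$ has $\alpha Y\le w\cdot x_t\le CY$, while the other types have $|w\cdot x_t|\le Cy$. One of the former types also uses resource $i$. Hence both coordinates of $e_t$ lie in $[-CY,-\alpha Y]$.

Next consider the pool. Call a transaction \emph{old} if it uses only resource $i$ and has $\sigma<w_ir_i$. Old transactions are invalid before block $\tau$. Any other transaction that is valid at time $t$ was also valid at time $T'$ or $T$. For types that use resource $j$, this is because $w\cdot x_t\ge\alpha Y>w\cdot x_T$. If such a transaction is still in the pool, it therefore arrived after block $T'$, within the last $4C_1/(dR)$ blocks. It was also invalid in block $t-1$, and by \eqref{eq:drop} no fee has since fallen by more than $CdY$. So these transactions contribute a load of at most $CC_1Y/R$.

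For large $R$, apart from old transactions, both coordinates of $u_t$ thus lie in $[-CY,-\alpha Y]$. This proves the claim, with $C_1$ determined by the market. It also shows that $\tau$ is finite and that fee $j$ falls in the same way in block $\tau$. In that block, the old transactions add a load of at least $\alpha N(r_i-x_{\tau,i})$ to resource $i$, and nothing to resource $j$. Here we used that $N\le K-1$, so that their density has stayed at least $Nf_w$.

\emph{The next stage.} Let $\psi$ be the time at which the piecewise linear interpolation of $t\mapsto x_{t,i}$ first reaches $r_i$ after $T+1$. The descent is strict and crosses $r_i$, so $\psi$ is continuous on $I$. By the claim,
\[\frac{y}{C_1dY}\le\psi-(T+1)\le\frac{C_1y}{dY}.\]
By (c) and the choice of $\Lambda$, the range of $\psi$ has length at least $1/(2C_1dR)\ge2$. So there are an integer $T^+$ and a subsegment of $I$ that $\psi$ maps onto $[T^+-1,T^+]$. On this subsegment, put
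\[Y^+=x_{T^++1,i}-x_{T^+,i},\qquad y^+=x_{T^++1,j}-r_j\in[Y/2,Y].\]
Where $\psi=T^+$, no old transaction is valid in block $T^+$, and $Y^+<0$. Where $\psi=T^+-1$, we have $r_i-x_{T^+,i}\ge dY/C_1$, and so
\[Y^+\ge\alpha d\big(\alpha NdY/C_1-CY\big)\ge\Lambda RY\]
for large $C_0$. Hence $Y^+/y^+$ maps some further subsegment $I^+$ onto $[R,\Lambda R]$.

The segment $I^+$, the times $T\le T^+$ and the ordering $(j,i)$ form a stage. Indeed, the record low of fee $j$ is still attained at $T$, and that of fee $i$ is now attained at $T^+$. Together with \eqref{eq:flight}, this gives (a). Condition (b) follows from \eqref{eq:flight} and $2y\le Y/2\le y^+$. Finally, $Y^+\ge RY/2\ge2Y$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:inst} and \ref{thm:natural} do not depend on how miners fill congested blocks, since they stop at the first full one. The convergence results for one resource need only that a congested block is filled to the limit with valid transactions. Theorem~\ref{thm:conv} does use surplus maximization, through \eqref{eq:slack}.
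\end{remark}

\section{Conclusions}\label{sec:conclusions}

The effect of the transaction pool on EIP-1559 depends on whether resources are coupled. With one resource, the pool lowers the critical step-size by the factor $1+\rho$, so a step-size can be chosen without knowing how long users wait. With coupled resources this is impossible. The step-size and the lifetime of pending transactions must be chosen together, and the quantity to control is $Kd^2$. For a given small step-size, a mean lifetime of order $1/d^2$ blocks is safe, and a longer one is not safe in general.

Our results concern stationary, non-atomic demand from non-strategic users, and we have not determined the constants in the square-root law. For several resources we prove that the equilibrium is unstable above the threshold, but not that typical trajectories fail to converge. It also remains open whether the threshold has order $1/\sqrt K$ in every coupled market when eviction is ruled out. Theorem~\ref{thm:natural} establishes this for one class of markets.

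\begin{thebibliography}{99}

\bibitem{ADM24}
G.~Angeris, T.~Diamandis, and C.~Moallemi.
\newblock Multidimensional blockchain fees are (essentially) optimal, 2024.

\bibitem{BN25}
M.~Babaioff and N.~Nisan.
\newblock On the welfare of EIP-1559 with patient bidders.
\newblock In {\em EC}, 2025. arXiv:2502.20031.

\bibitem{BEN26}
A.~Ben Eliezer and N.~Nisan.
\newblock Online block packing and multidimensional EIP-1559, 2026. arXiv:2507.12357.

\bibitem{eip1559}
V.~Buterin, E.~Conner, R.~Dudley, M.~Slipper, I.~Norden, and A.~Bakhta.
\newblock EIP-1559: Fee market change for ETH 1.0 chain, 2019.

\bibitem{eip4844}
V.~Buterin et~al.
\newblock EIP-4844: Shard blob transactions, 2022.

\bibitem{CCD13}
Y.~K. Cheung, R.~Cole, and N.~Devanur.
\newblock Tatonnement beyond gross substitutes? Gradient descent to the rescue.
\newblock In {\em STOC}, 2013.

\bibitem{CFR10}
R.~Cole, L.~Fleischer, and A.~Rastogi.
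\newblock Discrete price updates yield fast convergence in ongoing markets with finite warehouses, 2010. arXiv:1012.2124.

\bibitem{DECA23}
T.~Diamandis, A.~Evans, T.~Chitra, and G.~Angeris.
\newblock Designing multidimensional blockchain fee markets.
\newblock In {\em AFT}, 2023.

\bibitem{LMRSP21}
S.~Leonardos, B.~Monnot, D.~Reijsbergen, S.~Skoulakis, and G.~Piliouras.
\newblock Dynamical analysis of the EIP-1559 Ethereum fee market.
\newblock In {\em AFT}, 2021. arXiv:2102.10567.

\bibitem{LRMP23}
S.~Leonardos, D.~Reijsbergen, B.~Monnot, and G.~Piliouras.
\newblock Optimality despite chaos in fee markets.
\newblock In {\em Financial Cryptography}, 2023. arXiv:2212.07175.

\bibitem{Nis23}
N.~Nisan.
\newblock Serial monopoly on blockchains, 2023. arXiv:2311.12731.

\bibitem{PS24}
P.~Penna and M.~Schneider.
\newblock Serial monopoly on blockchains with quasi-patient users, 2024. arXiv:2405.17334.

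\bibitem{Rei21}
D.~Reijsbergen, S.~Sridhar, B.~Monnot, S.~Leonardos, S.~Skoulakis, and G.~Piliouras.
\newblock Transaction fees on a honeymoon: Ethereum's EIP-1559 one month later, 2021. arXiv:2110.04753.

\bibitem{Rou20}
T.~Roughgarden.
\newblock Transaction fee mechanism design for the Ethereum blockchain: An economic analysis of EIP-1559, 2020. arXiv:2012.00854.

\bibitem{WSLV26}
F.~Wu, M.~I. Silva, S.~Leonardos, and C.~Ventre.
\newblock More meters or more prices? One- vs.\ multi-dimensional fee mechanisms on Ethereum, 2026. arXiv:2610.33455.

\bibitem{Zho26}
Y.~Zhou, J.~Xiao, X.~Wang, R.~Cheng, and S.~Zhang.
\newblock On the (in)stability of adaptive fee mechanisms in multi-chain systems, 2026. arXiv:2610.23305.

\end{thebibliography}

\end{document}
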